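\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,parsep=0pt}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
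\DeclareMathOperator{\coker}{coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Std}{\mathrm{Std}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The exceptional $K$-extensions between Serre weights\\ for unramified $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p\geq5$ and $L/\Qp$ unramified with residue field $\Fq$, we compare the extensions between two Serre weights over $\GL_n(\OL)$ modulo the center with those over $\GL_n(\Fq)$, with no genericity assumption. If $L\neq\Qp$, we compute the difference for all $n$ and all weights. If $L=\Qp$ and $p\nmid n$, the difference vanishes outside $n^2$ explicit pairs of weights, up to twist. All these pairs are true exceptions if $n\leq4$ or $p$ is large, but not if $n>2p$.
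\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p\geq5$, an integer $n\geq2$ and an unramified extension $L/\Qp$ of degree $f$, with ring of integers $\OL$ and residue field $\Fq$. Put $K=\GL_n(\OL)$ and $\Gamma=\GL_n(\Fq)$, and let $Z_1\cong1+p\OL$ be the pro-$p$ part of the center of $K$. The irreducible smooth mod $p$ representations of $K$ are those of $\Gamma$, the Serre weights. For two of them, inflation embeds $\Ext^1_\Gamma(\tau,\sigma)$ in $\Ext^1_{K/Z_1}(\tau,\sigma)$. We study the codimension
\[
d(\tau,\sigma)=\dim\Ext^1_{K/Z_1}(\tau,\sigma)-\dim\Ext^1_\Gamma(\tau,\sigma).
\]

For $n=2$, the vanishing of $d(\tau,\sigma)$ for most pairs is a basic tool in the mod $p$ Langlands program; see \cite[Cor.~5.6]{BP12}, \cite[Prop.~2.21]{Hu10}, \cite[Lemma~2.10]{HW22} and also \cite[\S2]{Kan22}. Two exceptions for $L=\Qp$ are pointed out in \cite{HW22}. For $n=3$, Wang \cite[Thm.~6.4]{Wan26} proves that $d(\tau,\sigma)=0$ outside a list of ``bad pairs'', and expects these exceptions to be essential. We know of no earlier result of this kind for $n\geq4$.

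Here we treat every $n$, and we also construct the exceptional extensions. Write a Serre weight as $F(\lambda)=\bigotimes_{j\in\ZZ/f\ZZ}L(\lambda_j)^{[j]}$ with each $\lambda_j$ restricted. We call $\lambda_j$ \emph{Steinberg} if it takes the value $p-1$ on every simple coroot. Let $\rho=(n-1,\dots,1,0)$ and $\omega_a=(1^a,0^{n-a})$ for $0\leq a\leq n$. When $f=1$, put $F[\xi]=F((p-1)\rho-\xi)$.

\begin{theorem}\label{thm:intro}
Suppose that $p\geq5$ and $p\nmid n$ (see Theorem \ref{thm:main} for $p\mid n$). Let $\sigma=F(\lambda)$ and $\tau$ be Serre weights.
\begin{enumerate}
\item If $f\geq2$, there is an exact sequence
\[
0\to\Ext^1_\Gamma(\tau,\sigma)\to\Ext^1_{K/Z_1}(\tau,\sigma)\to\bigoplus_{j:\ \lambda_{j-1}\text{ Steinberg}}\Hom_\Gamma\bigl(\tau,\sigma\otimes\sln^{[j]}\bigr)\to0.
\]
\item If $f=1$, then $d(\tau,\sigma)=0$ unless, after a common twist and possibly an exchange of $\sigma$ and $\tau$, the pair is in the following table.
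\[
\begin{array}{c|c|c|c}
\sigma&\tau&&d(\tau,\sigma)\\\hline
F[0]&F[0]&&n-1\\
F[\omega_a]&F[\omega_a]&1\leq a<n&1\\
F[\omega_a+\omega_{b-1}]&F[\omega_{a-1}+\omega_b]&1\leq a<b\leq n&d_{a,b}\in\{0,1\}
\end{array}
\]
\item We have $d_{a,b}=1$ if $a=1$, if $b=n$, if $n\leq4$, or if $p$ is large with respect to $n$. We have $d_{2,3}=0$ if $n>2p$.
\end{enumerate}
\end{theorem}

In particular the question is settled for $\GL_3$. When $f=1$ there are exactly nine exceptional ordered pairs up to twist. In terms of highest weights for $\SL_3$, they are the self-extensions of $(p-1,p-1)$, $(p-1,p-2)$ and $(p-2,p-1)$, and, in either order,
\begin{gather*}
\{(p-2,p-2),(p-1,p-1)\},\qquad\{(p-3,p-1),(p-1,p-2)\},\\
\{(p-1,p-3),(p-2,p-1)\},
\end{gather*}
the two weights of $\GL_3$ differing by a root. The number of bad pairs in \cite{Wan26} grows linearly in $p$, so for large $p$ most of them are not exceptions. The multiplicities in (i) are multiplicities for the algebraic group (Proposition \ref{prop:alg}); for $n=3$ they can be read off from \cite[\S2]{Wan26}.

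One case is not fully decided. If $f=1$, $n\geq5$ and $p$ is small, we do not determine all the numbers $d_{a,b}\in\{0,1\}$ with $1<a<b<n$. Part (iii) shows that they depend on $p$.

\medskip
As in \cite{Wan26}, we start from the inflation--restriction sequence and view Serre weights as algebraic representations. The first congruence subgroup acts on an extension through equivariant maps $\mathfrak{gl}_n\to\Hom(\tau,\sigma)$, and we must decide which maps occur. The value of such a map on a root vector is the $p$-th power of an operator coming from one root subgroup. This forces certain traces to vanish, and hence certain $\SL_2$-modules to have dimension $p$, in the spirit of \cite{BC86}. Conversely, the obstruction to building an extension comes from the Witt vector class of \cite{vdK04}, which is the class $e_1$ of \cite{FS97} up to a scalar. We study it on the Frobenius kernel. There we borrow the analysis of tensor products with the standard module from \cite{BK00}, deformed baby Verma modules and Koszulity from \cite{AJS94}, and the comparison between $\GL_n$ and $\Gamma$ from \cite{BNP12}.

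\subsection*{Organization of the paper}

In \S\ref{sec:tensor} we show that the equivariant maps above are algebraic. The necessary conditions are proved in \S\ref{sec:root}, and the extensions are constructed in \S\ref{sec:witt}. The vanishing of $d_{2,3}$ for $n>2p$ occupies \S\ref{sec:counter}; nothing else depends on it. The results are assembled in \S\ref{sec:main}.

\subsection*{Notation}

The coefficient field is $\FF=\overline{\FF}_q$, and $[t]$ is the Teichm\"uller lift of $t$. The symbol $\delta_P$ is $1$ or $0$ according to whether $P$ holds.

Let $G=\GL_{n/\FF}$, with Lie algebra $\g$, Frobenius kernel $G_1$ and diagonal torus $T$. Let $U$ and $U^-$ be the upper and lower unipotent subgroups, with Lie algebras $\n$ and $\n^-$. Let $\eps_i$ be the standard basis of $X(T)=\ZZ^n$, $\Phi$ the set of roots, $\alpha_a=\eps_a-\eps_{a+1}$ the simple roots, $w_0$ the longest element of the Weyl group, and $X_1(T)$ the set of restricted weights. The matrix units are $E_{ik}$. For $\alpha=\eps_i-\eps_k$ put $e_\alpha=E_{ik}$ and $u_\alpha(t)=1+te_\alpha$; the latter acts on $G$-modules as $\sum_mt^me_\alpha^{(m)}$. A vector is \emph{primitive} if it is killed by $\n$.

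We write $L(\lambda)$, $V(\lambda)$ and $H^0(\lambda)$ for the simple, Weyl and dual Weyl modules, $\Std$ for the standard module, and $Y^{(1)}$ for the Frobenius twist of $Y$. We put $L[\xi]=L((p-1)\rho-\xi)$ and $\St=L[0]$. Let $v_\lambda$ be a highest weight vector and $v_\lambda^*$ the corresponding coordinate. The following facts from \cite{Jan03} are used freely.
\begin{itemize}[itemsep=0pt]
\item For $\lambda\in X_1(T)$, the module $L(\lambda)$ is simple over $G_1$, it is generated by $v_\lambda$ under $\n^-$, and $L(\lambda)^{\n}=\FF v_\lambda$ (II.3).
\item The invariants in $L(\lambda)$ of the unipotent radical of a parabolic subgroup form a simple module for the Levi factor (II.2.11). In particular, for $\alpha$ simple and $\lambda\in X_1(T)$, the direct summand $L_\alpha(\lambda)=\bigoplus_kL(\lambda)_{\lambda-k\alpha}$ for the corresponding $\SL_2$ is $\Sym^{\ang{\lambda,\alpha^\vee}}$.
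\item If $\lambda$ and $\mu$ are highest weights of composition factors of an indecomposable $G$- or $G_1T$-module, they are \emph{linked}: $\lambda+\rho$ and $\mu+\rho$ agree modulo $p$ up to permutation (II.6.17, II.9.15).
\item $\St$ is projective and injective over $G_1$ and $G_1T$ (II.10.2), and $H^i(G,\g)=0$ for $i>0$ (II.4.13).
\end{itemize}

Let $\un G=\prod_{j\in\ZZ/f\ZZ}G$, and define $\un T$, $\un U$, $\un\n$, $\un\n^-$ likewise. We embed $\Gamma$ in $\un G$ by raising the matrix entries to the power $p^j$ in the $j$-th factor. A module or weight placed in the $j$-th factor carries the superscript $[j]$, and $e_{\alpha,j}$ is $e_\alpha$ in that factor. For $\lambda\in X_1(\un T)$, the Serre weight $F(\lambda)$ is $L(\lambda)|_\Gamma$.

\section{Tensor products with the adjoint representation}\label{sec:tensor}

\begin{lemma}\label{lem:prim}
Let $\lambda\in X_1(\un T)$ and let $Y$ be a $\un G$-module. Then $v_\lambda^*\otimes1:(L(\lambda)\otimes Y)^{\un\n}\to Y$ is injective. The same holds for $(H^0(\lambda)\otimes Y)^{\un U}\to Y$ with $\lambda$ dominant.
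\end{lemma}

\begin{proof}
Write a nonzero invariant weight vector as $\sum s_i\otimes y_i$, where the $y_i$ form a basis of weight vectors. If the weight of $y_i$ is minimal among those with $s_i\neq0$, then $s_i$ is invariant, so it is a multiple of $v_\lambda$.
\end{proof}

For $\lambda,\mu\in X_1(T)$ we identify $G$-maps $\phi:L(\mu)\to L(\lambda)\otimes\g^*$ with $G$-maps $\phi:\g\to\Hom(L(\mu),L(\lambda))$, and we put
\[
\ell_\phi(x)=v_\lambda^*\bigl(\phi(x)v_\mu\bigr).
\]
The element $\ell_\phi\in\g^*$ has weight $\mu-\lambda$, and it determines $\phi$ by Lemma \ref{lem:prim}. So $\phi$ is unique up to a scalar if $\mu\neq\lambda$. We call a linear map on $\g$ \emph{scalar} if it vanishes on $\sln$. By Lemma \ref{lem:prim} with $Y=\sln^*$, the map $\phi$ is scalar if and only if $\ell_\phi$ is.

Following \cite[\S4]{Wan26} up to a sign, put $X_{\alpha,j}=-\sum_{t\in\Fq^\times}t^{-p^j}u_\alpha([t])\in\FF[K]$. Expanding $u_\alpha(t)$ and summing over $t$ shows that, on a $\un G$-module,
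\begin{equation}\label{eq:X}
X_{\alpha,j}=\sum_{\un k}\prod_{i=0}^{f-1}e_{\alpha,i}^{(k_i)},\qquad\text{summed over }\sum_ik_ip^i\equiv p^j\pmod{q-1}.
\end{equation}
The only term with $\sum k_i\leq1$ is $e_{\alpha,j}$. Grade $\un G$-modules by the \emph{height} $\nu\mapsto\sum_{j,i}(n-i)\nu_{j,i}$. Then \eqref{eq:X} gives:
\begin{quote}
$(*)$ The lowest component of a $U(\Fq)$-invariant vector is killed by $\un\n$, and the highest component of a $U^-(\Fq)$-invariant vector is killed by $\un\n^-$.
\end{quote}

\begin{proposition}\label{prop:alg}
Let $\lambda\in X_1(\un T)$, and let $\tau$ be a Serre weight with $\Hom_\Gamma(\tau,F(\lambda)\otimes\g^{*[j]})\neq0$. There is a unique $\beta\in\Phi\cup\{0\}$ such that $\mu=\lambda+\beta^{[j]}$ is restricted and $\tau\cong F(\mu)$. Moreover
\[
\Hom_\Gamma\bigl(F(\mu),F(\lambda)\otimes\g^{*[j]}\bigr)=\Hom_G\bigl(L(\mu_j),L(\lambda_j)\otimes\g^*\bigr),
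\]
where a map on the right acts as the identity on the other tensor factors.
\end{proposition}

\begin{proof}
We may assume that $j=0$. Put $Y=L(\lambda)\otimes\g^{*[0]}$. By Lemma \ref{lem:prim}, the weights of $Y^{\un\n}$ have the form $\lambda+\beta^{[0]}$ with $\beta\in\Phi\cup\{0\}$. This space is $\un U$-stable, and no two of its weights differ by $k\alpha^{[i]}$ with $k\geq p$. Hence $Y^{\un\n}=Y^{\un U}$. Removing lowest components one at a time, we deduce from $(*)$ that $Y^{U(\Fq)}=Y^{\un U}$.

Write $\tau=F(\mu)$, with $\mu$ restricted and otherwise arbitrary for now. Let $\phi:\tau\to Y$ be a nonzero $\Gamma$-map and put $w=\phi(v_\mu)$. Since $q\geq5$, the elements of $\Phi\cup\{0\}$ give distinct characters of $T(\Fq)$. So $w$ is a $\un U$-invariant weight vector, of dominant weight $\mu'=\lambda+\beta^{[0]}$, and $\beta$ is determined by $\tau$. By $(*)$, the highest component $\phi^+$ of $\phi$ commutes with $\un\n^-$. Thus $\phi^+(v_\mu)\neq0$, and therefore $\phi^+(v_\mu)=w$.

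We claim that $\mu'$ is restricted. Otherwise $\ang{\mu'_0,\alpha^\vee}\in\{p,p+1\}$ for some simple $\alpha$. The integers
\[
r=\sum_ip^i\ang{\mu_i,\alpha^\vee}\in[0,q-1],\qquad r'=\sum_ip^i\ang{\mu'_i,\alpha^\vee}\in[p,q+1]
\]
are congruent modulo $q-1$, so $r\in\{r',r'-q+1\}$. Reducing modulo $p$ gives $\ang{\mu_0,\alpha^\vee}\leq2$, whence $e_{-\alpha,0}^3w=\phi^+(e_{-\alpha,0}^3v_\mu)=0$. On the other hand, the component of $w$ in $L(\lambda)\otimes\g^*_\beta$ is $v_\lambda\otimes\ell$ with $\ell\neq0$. As $\ang{\beta,\alpha^\vee}\geq1$, no $\beta+k\alpha$ with $k\geq1$ is a weight of $\g^*$. So the same component of $e_{-\alpha,0}^3w$ is $e_{-\alpha,0}^3v_\lambda\otimes\ell$. This is nonzero because $\ang{\lambda_0,\alpha^\vee}\geq p-2\geq3$, which proves the claim.

The $\un G$-module generated by $w$ contains $\phi(\tau)$ and maps onto $L(\mu')$. Hence $\tau\cong F(\mu')$, and we may take $\mu=\mu'$. Now $\phi^+$ has height $0$. Applying $w_0\in\Gamma$, we see that $\phi$ also preserves the weight of a lowest weight vector, so by symmetry the lowest component of $\phi$ has height $0$. Thus $\phi=\phi^+$ commutes with $\un\n^-$, and hence preserves all weights. Finally, $\un T$ and $\Gamma$ generate $\un G$, so $\phi$ is a $\un G$-map.
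\end{proof}

\section{Root subgroups acting on extensions}\label{sec:root}

Let $\sigma$ and $\tau$ be Serre weights and put $N=\Hom(\tau,\sigma)$. On an extension $0\to\sigma\to V\to\tau\to0$ of $K$-representations, an element $1+pA$ acts as $1+\sum_j\phi_j(\overline A^{(p^j)})$ for unique $\Gamma$-maps $\phi_j:\g^{[j]}\to N$. This defines the middle arrow of the inflation--restriction sequence
\begin{equation}\label{eq:infres}
0\to\Ext^1_\Gamma(\tau,\sigma)\to\Ext^1_K(\tau,\sigma)\to\bigoplus_j\Hom_\Gamma(\g^{[j]},N)\to H^2(\Gamma,N).
\end{equation}
We call a family $(\phi_j)$ \emph{realizable} if it comes from an extension. Families of scalar maps are realizable, by means of homomorphisms $K\to\FF$ that factor through $\det$. The group $Z_1$ acts trivially on $V$ if and only if $\phi_j(1)=0$ for all $j$. Hence
\begin{equation}\label{eq:d}
d(\tau,\sigma)=\dim\{(\phi_j)\text{ realizable}:\phi_j(1)=0\text{ for all }j\}.
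\end{equation}

\begin{proposition}\label{prop:nec2}
Suppose that $f\geq2$ and $\sigma=F(\lambda)$. If $(\phi_i)$ is realizable and $\phi_j$ is not scalar, then $\lambda_{j-1}$ is Steinberg.
\end{proposition}

\begin{proof}
We may assume that $j=1$. By Proposition \ref{prop:alg}, $\tau=F(\mu)$ with $\mu_i=\lambda_i$ for $i\neq1$, and $\phi_1=\phi\otimes\id$ for a nonscalar $G$-map $\phi:\g\to\Hom(L(\mu_1),L(\lambda_1))$.

Fix a simple root $\alpha$, and put $e=e_\alpha$, $e_i=e_{\alpha,i}$ and $X=X_{\alpha,0}$. The element $X^p=-\sum_tt^{-p}u_\alpha(p[t])$ acts on $V$ as $\phi_1(e)$. Choose a linear splitting of $V$, and let $\psi\in N$ be the off-diagonal block of $X$. Then
\begin{equation}\label{eq:power}
\phi(e)\otimes\id=\sum_{k=0}^{p-1}X^k\psi X^{p-1-k}.
\end{equation}
We shall pass to a subspace of $\tau$ and a quotient of $\sigma$ on which $X$ is easy to compute.

Say that a module for the root subgroup $U_\alpha$ has degree $\leq m$ if $e^{(k)}$ kills it for all $k>m$. For $i\neq1$ let $\tau'_i=\sigma'_i=L_\alpha(\lambda_i)$. Let $\mathcal U$ be the span, in the enveloping algebra, of the products of at most two elements of $\g$. Let $\tau_1'=\mathcal Uv_{\mu_1}$, and let $\sigma_1'$ be the quotient of $L(\lambda_1)$ dual to $\mathcal U\,L_\alpha(\lambda_1)^*\subseteq L(\lambda_1)^*$. Since $\g$ has degree $2$, these $U_\alpha$-modules have degrees at most $4\leq p-1$ and $p+3\leq2p-2$ respectively.

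The map $\phi':\tau'_1\to\sigma'_1$ induced by $\phi(e)$ is nonzero. Otherwise $\ell_\phi$ would vanish on $[\g,[\g,e]]$, and a computation with matrix units shows that this space is $\sln$.

On $\tau'=\bigotimes_i\tau_i'$ all degrees are at most $p-1$, so $X=e_0$ by \eqref{eq:X}. On $\sigma'=\bigotimes_i\sigma_i'$, a nonzero term of \eqref{eq:X} has $\sum k_ip^i<2q-1$, so this sum is $1$ or $q$. In the second case $k_0=0$ and $k_1\geq p$. Thus $X=e_0+D$ on $\sigma'$, where $D$ commutes with $e_0$ and $D^2=0$. For commuting $A$ and $B$ we have $\sum_kA^kB^{p-1-k}=(A-B)^{p-1}$. So \eqref{eq:power} gives, in $\Hom(\tau',\sigma')$,
\[
\phi'\otimes\id=(\ad e_0+D)^{p-1}\psi\in(\ad e_0)\Hom(\tau',\sigma').
\]
The partial trace over the factor $L_\alpha(\lambda_0)$ kills the image of $\ad e_0$. Hence $(\ang{\lambda_0,\alpha^\vee}+1)\phi'=0$, that is, $\ang{\lambda_0,\alpha^\vee}=p-1$.
\end{proof}

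In the rest of this section $f=1$, $\sigma=F(\lambda)$ and $\tau=F(\mu)$, and $\phi:\g\to N$ is a realizable $G$-map.

\begin{lemma}\label{lem:sl2}
Let $\alpha$ be a simple root such that $r=\ang{\lambda,\alpha^\vee}$ and $s=\ang{\mu,\alpha^\vee}$ are at most $p-2$. Let $E\cong\Sym^k$ be a simple submodule of $\sln$ for the $\SL_2$ attached to $\alpha$. If $k+\min(r,s)\leq p-1$, then $\ell_\phi(E)=0$.
\end{lemma}

\begin{proof}
Put $e=e_\alpha$ and $u=u_\alpha(1)\in K$, and let $\partial=u-1$ act on $N$. If $z:K\to N$ is a cocycle realizing $\phi$, then
\[
\phi(e)=z(u^p)=(1+u+\dots+u^{p-1})z(u)\in\partial^{p-1}N.
\]
Let $\sln=\bigoplus_{i=-2}^2\mathfrak s_i$ be the grading by $\alpha^\vee$. For $y\in\mathfrak s_{-1}$ we have $\partial y-y\partial=[e,y]u$ on $N$, and this operator commutes with $\partial$. Hence $y\,\partial^mN\subseteq\partial^{m-1}N$. If $n\geq3$, then $\mathfrak s_1=[\mathfrak s_{-1},e]$ and $\mathfrak s_0=[\mathfrak s_{-1},\mathfrak s_1]$. As $\phi$ commutes with $\g$, we get $\phi(\mathfrak s_i)\subseteq\partial^{p-3+i}N$ for $i=0,1,2$. If $n=2$, then necessarily $k=2$. In all cases a highest weight vector $x$ of $E$ satisfies
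\begin{equation}\label{eq:deep}
\phi(x)\in\partial^{k+1}N.
\end{equation}

Suppose that $\ell_\phi(E)\neq0$. Then the $\SL_2$-map $\phi':E\to\Hom(L_\alpha(\mu),L_\alpha(\lambda))$ induced by $\phi$ is nonzero. Its target is $\Sym^r\otimes\Sym^s$, so we may assume that $s\leq r$. View $\phi'$ as a surjection $m:E\otimes\Sym^s\to\Sym^r$. The source is semisimple because $k+s\leq p-1$, so $m$ has a section $\Delta$. Compose $\phi'$ with the map $\Hom(\Sym^s,\Sym^r)\to E$ sending $g$ to the partial trace of $\Delta g$. The resulting endomorphism of $E$ has trace $\tr(\Delta m)=r+1\neq0$. So $\phi'$ is split injective, and \eqref{eq:deep} gives $x\in\partial^{k+1}E=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nec1}
Suppose that $\phi$ is not scalar. Then, modulo $\ZZ\omega_n$:
\begin{enumerate}
\item if $\mu-\lambda=\eps_a-\eps_b$ with $a<b$, then $\lambda\equiv(p-1)\rho-\omega_a-\omega_{b-1}$;
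\item if $\mu=\lambda$ is not Steinberg, then $\lambda\equiv(p-1)\rho-\omega_a$ for some $1\leq a<n$, and $\ell_\phi\in\FF\alpha_a+\FF\tr$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Put $\beta=\mu-\lambda$, so that $\ell_\phi(e_{-\beta})\neq0$. For a simple root $\alpha$, the vector $e_{-\beta}$ generates a simple $\SL_2$-module with $k=|r-s|$, and $k+\min(r,s)=\max(r,s)$. By Lemma \ref{lem:sl2}, $\max(r,s)=p-1$ for every $\alpha$. Now $\beta=(\omega_a+\omega_{b-1})-(\omega_{a-1}+\omega_b)$, and every simple coroot vanishes on one of the two brackets. This determines $\lambda$ as stated.

(ii). Let $\alpha$ be simple with $r\leq p-2$. Lemma \ref{lem:sl2} with $k=0$ shows that $\ell_\phi$ kills the traceless diagonal matrices in $\ker\alpha$. So $\ell_\phi\in\FF^\times\alpha+\FF\tr$. The lemma with $k=2$ then gives $r=p-2$. Since $p\geq5$, distinct simple roots are not proportional modulo $\FF\tr$, so there is only one such $\alpha$.
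\end{proof}

\section{The Witt vector class}\label{sec:witt}

Entrywise Teichm\"uller lifts give a section of the extension of algebraic groups
\[
1\to\g^{(1)}\to\GL_n(W_2)\to G\to1,
\]
and hence a regular $2$-cocycle. Its class $c\in H^2(G,\g^{(1)})$ is the Witt vector class of \cite[\S4]{vdK04}. Let $c_j\in H^2(\Gamma,\g^{[j]})$ be the pullback of $c$ along the $(j-1)$-th embedding $\Gamma\to G$. In $\OL/p^2=W_2(\Fq)$ we have $p[t]=(0,t^p)$. So the last arrow of \eqref{eq:infres} is, up to sign,
\begin{equation}\label{eq:trans}
(\phi_j)\longmapsto\sum_j\phi_{j*}(c_j).
\end{equation}

\begin{proposition}\label{prop:suf2}
Suppose that $f\geq2$, $\sigma=F(\lambda)$ and $\lambda_{j-1}$ is Steinberg. Then $\phi_{j*}(c_j)=0$ for every $\phi_j\in\Hom_\Gamma(\g^{[j]},\Hom(\tau,\sigma))$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:alg}, $\phi_j$ is the identity on the $(j-1)$-th factor. So it factors through the map $\g^{[j]}\to\End(\St)^{[j-1]}\otimes\g^{[j]}$, $x\mapsto\id\otimes x$. The image of $c_j$ under this map is pulled back from $H^2(G,\End(\St)\otimes\g^{(1)})$. Since $\St$ is simple and projective over $G_1$, this group equals $H^2(G/G_1,\g^{(1)})=H^2(G,\g)=0$.
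\end{proof}

From here until the end of \S\ref{sec:counter} we take $f=1$. Call a weight \emph{small} if it is dominant with entries in $\{0,1,2\}$. For $\xi$ small, put $I(\xi)=\St\otimes L(\xi)^*$, which is projective and injective over $G_1T$. The module $\St$ is a composition factor of $L[\xi]\otimes L(\xi)$, hence a $G_1T$-direct summand. So $L[\xi]$ is both a submodule and a quotient of $I(\xi)$.

\begin{lemma}\label{lem:bound}
Let $\xi,\xi'$ be small and let $Y$ be a $G$-module. Every weight of $\Hom_{G_1}(I(\xi'),I(\xi)\otimes Y)$, and every weight of $\Ext^i_{G_1}(L[\xi'],L[\xi]\otimes Y)$ for $i=0,1$, is a weight of $L(\xi')\otimes L(\xi)^*\otimes Y$. If $Y=\FF$ or $Y=\g^*$, then $G$ acts trivially on these spaces.
\end{lemma}

\begin{proof}
For the first space, apply Lemma \ref{lem:prim} to the image of the highest weight vector under a map $\St\to\St\otimes L(\xi')\otimes L(\xi)^*\otimes Y$. If $p\gamma$ is a weight of one of the other two, then $L[\xi']\otimes p\gamma$ is a composition factor of the injective $G_1T$-module $I(\xi)\otimes Y$. By projectivity of $I(\xi')$, it follows that $p\gamma$ is a weight of the first space. For $Y=\FF$ or $\g^*$, the entries of $p\gamma$ lie in $[-3,3]$, so $\gamma=0$.
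\end{proof}

The $(n,n)$ entry is a $G_1T$-map $\g^{(1)}\to\FF$. Let $\zeta\in H^2(G_1T,\FF)$ be the image of $c$. We say that $\zeta$ \emph{kills} a $G_1T$-map $\psi:X\to Y$ if $\zeta\cup\psi=0$ in $H^2(G_1T,\Hom(X,Y))$. In that case $\zeta$ also kills every map that factors through $\psi$.

\begin{lemma}\label{lem:descent}
Let $\xi,\xi'$ be small. A $G_1T$-map $\phi:L[\xi']\to L[\xi]\otimes\g^*$ killed by $\zeta$ is a realizable $G$-map.
\end{lemma}

\begin{proof}
Put $Y=\Hom(L[\xi'],L[\xi]\otimes\g^*)$. By Lemma \ref{lem:bound}, $G$ acts trivially on $H^0(G_1,Y)$ and $H^1(G_1,Y)$. In particular $\phi$ is a $G$-map. Since $H^1(G,\g)=H^2(G,\g)=0$, the Hochschild--Serre spectral sequence shows that
\[
H^2(G,Y\otimes\g^{(1)})\to\Hom_G\bigl(\g^{(1)*},H^2(G_1,Y)\bigr)
\]
is injective. The image of $\phi\cup c$ vanishes on the $(n,n)$ entry. The conjugates of this entry span $\g^{(1)*}$, because the idempotents of rank one span $\g$. So $\phi\cup c=0$. Restricting to $\Gamma$ and contracting $\g^*\otimes\g^{(1)}\to\FF$, we find that \eqref{eq:trans} vanishes.
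\end{proof}

Let $P^+$ and $P^-$ be the upper and lower parabolic subgroups with Levi factor $M=\GL_{n-1}\times\GL_1$, and let $\mathfrak p^\pm$ be their Lie algebras. In the restricted enveloping algebra $u(\g)$, the element $\Pi=\prod_{i<n}E_{in}^{p-1}$ spans an $M$-stable line of weight $\eta=(p-1)\sum_{i<n}(\eps_i-\eps_n)$. For an $M_1T$-module $X$, define the $G_1T$-modules
\[
Z^+(X)=u(\g)\otimes_{u(\mathfrak p^+)}X,\qquad Z^-(X)=u(\g)\otimes_{u(\mathfrak p^-)}\bigl(X\otimes(-\eta)\bigr).
\]
The vectors of $Z^-(X)$ killed by all $E_{in}$ with $i<n$ form the subspace $\Pi\otimes X\otimes(-\eta)\cong X$. Thus, if $X=L_M(\mu)$ is the simple $M$-module of highest weight $\mu\in X_1(T)$, the only primitive line of $Z^-(X)$ is its highest weight space, and the socle of $Z^-(X)$ is $L(\mu)$.

\begin{lemma}\label{lem:psi}
For $1\leq a\leq n$ there is an injective $G_1T$-map $\psi_a:L[\omega_{a-1}]\to L[\omega_a]\otimes\Std$ killed by $\zeta$.
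\end{lemma}

\begin{proof}
Put $\lambda=(p-1)\rho-\omega_a$, $\mu=\lambda+\eps_a$ and $Z^-=Z^-(L_M(\mu))$. The $(n,n)$ entry is a character of $P^-$, and Teichm\"uller lifts are multiplicative. So the cocycle defining $\zeta$ vanishes on $P^-_1T$. By Shapiro's lemma, $\zeta$ kills $\id_{Z^-}$. It is therefore enough to embed $Z^-$ in $L(\lambda)\otimes\Std$.

Tensor the invariants in $L(\lambda)$ of the unipotent radical of $P^-$ with the last basis vector of $\Std$. We obtain a $P^-$-submodule which is simple over $M$, of highest weight $(\lambda_2,\dots,\lambda_n,\lambda_1+1)=\mu-\eta$. This gives a nonzero map $\Psi:Z^-\to L(\lambda)\otimes\Std$. Its image contains a primitive vector, of some weight $\lambda+\eps_k$ by Lemma \ref{lem:prim}. Since $\lambda+\eps_k\leq\mu$, we have $k\geq a$. Since $Z^-$ is indecomposable, $\lambda+\eps_k$ is linked to $\mu$. This means $(\lambda+\rho)_k\equiv(\lambda+\rho)_a\equiv-1\pmod p$, so $k\leq a$. Hence $\Psi$ is nonzero in weight $\mu$, so it is nonzero on the socle, and it is injective.
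\end{proof}

\begin{corollary}\label{cor:suf1}
Let $1\leq a<n$. There are nonscalar realizable $G$-maps
\[
L[\omega_a]\to L[\omega_a]\otimes\g^*\qquad\text{and}\qquad L[\omega_{a-1}+\omega_n]\to L[\omega_a+\omega_{n-1}]\otimes\g^*.
\]
\end{corollary}

\begin{proof}
Composing $\psi_a$ with its contravariant dual gives an endomorphism of $L[\omega_a]\otimes\Std$ that has simple image and is killed by $\zeta$. It is not a multiple of the identity. Indeed, $L[\omega_a]\otimes\Std$ is not simple, as it has the nonscalar endomorphism $\sum E_{ik}\otimes E_{ki}$. Adjunction and Lemma \ref{lem:descent} give the first map.

Next put $\lambda=(p-1)\rho-\omega_a+\eps_n$. A primitive vector in the $G$-submodule of $L(\lambda)\otimes\Std^*$ generated by the highest weight vector has a weight $\lambda-\eps_k$ linked to $\lambda-\eps_n$. The last entry of $\lambda+\rho$ is the only one congruent to $1$, so $k=n$. This submodule is therefore $L[\omega_a]$. The composite
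\[
L[\omega_{a-1}]\xrightarrow{\psi_a}L[\omega_a]\otimes\Std\hookrightarrow L(\lambda)\otimes\Std^*\otimes\Std
\]
is injective and killed by $\zeta$. Twist it by $\det^{-1}$ and apply Lemma \ref{lem:descent}.
\end{proof}

For the remaining roots we use the following hypothesis.
\begin{quote}
(L) $p>n$, and Lusztig's character formula holds for the restricted simple modules of $\SL_n$ in characteristic $p$.
\end{quote}
It holds if $p$ is large with respect to $n$, by \cite{AJS94} together with work of Kazhdan--Lusztig and Kashiwara--Tanisaki; see \cite{Fie12} for an explicit bound. It also holds for $n\leq4$ and all $p\geq5$, by Jantzen's computations \cite[II.8.20, II.8.22]{Jan03}. Under (L), the regular blocks of $u(\sln)$ are Koszul (\cite[\S18]{AJS94}, \cite[\S9]{Ric10}). So the Ext algebra of their simple modules is generated in degrees $0$ and $1$. The same then holds for $G_1=(\SL_n)_1\times\mu_p$.

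\begin{proposition}\label{prop:koszul}
Assume (L). Let $1\leq a<b\leq n$, $\xi=\omega_a+\omega_{b-1}$ and $\xi'=\omega_{a-1}+\omega_b$. Then there is a nonzero realizable $G$-map $L[\xi']\to L[\xi]\otimes\g^*$.
\end{proposition}

\begin{proof}
Put $\nu=\rho+\omega_a$. The weights $\nu-\xi$ and $\nu-\xi'$ are dominant, and $0<\ang{\nu,\gamma^\vee}<p$ for all positive roots $\gamma$. So $(p-1)\rho-\nu$ is regular, and $\lambda=(p-1)\rho-\xi$ and $\mu=(p-1)\rho-\xi'$ lie in the upper closure of its alcove. On the $G_1T$-block of $L[\nu]$ consider the translation functors
\[
\Theta=\pr_\lambda\bigl(-\otimes H^0(\nu-\xi)\bigr),\qquad\Theta'=\pr_\mu\bigl(-\otimes V(\nu-\xi')\bigr).
\]
They send a simple module to the simple module with the translated highest weight if that weight lies in the upper closure of the alcove, and to zero otherwise \cite[II.7.6, II.9.22]{Jan03}. Thus $\Theta L[\nu]=L[\xi]$ and $\Theta'L[\nu]=L[\xi']$.

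Let $S$ be a simple module in this block which is not isomorphic to $L[\nu]$ over $G_1$. Its highest weight is $(p-1)\rho-w\nu+p\gamma$ with $w\neq1$. Choose a simple root $\alpha$ with $w\alpha<0$. One of $\xi$, $\xi'$ vanishes on $\alpha^\vee$. The corresponding translated weight lies on a hyperplane, for the positive root $-w\alpha$, that bounds the alcove from below. Hence
\begin{equation}\label{eq:kill}
\Theta S=0\quad\text{or}\quad\Theta'S=0.
\end{equation}

By Pieri's rule, $H^0(\nu-\xi')$ occurs in a good filtration of $H^0(\nu-\xi)\otimes\g^*$. So there is a nonzero map $V(\nu-\xi')\to H^0(\nu-\xi)\otimes\g^*$, and it induces a natural transformation $\theta:\Theta'\to\Theta(-)\otimes\g^*$. By Lemma \ref{lem:prim}, the image of $v_{\nu-\xi'}$ has a nonzero component $v_{\nu-\xi}\otimes\ell$, with $\ell$ of weight $\eps_a-\eps_b$. So $\phi=\theta_{L[\nu]}$ sends $v_\mu$ to a vector with component $v_\lambda\otimes\ell$, and $\phi\neq0$.

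By Koszulity, $\zeta\cup\id_{L[\nu]}$ is a sum of Yoneda products $x\circ y$, with $y\in\Ext^1_{G_1T}(L[\nu],S)$, $x\in\Ext^1_{G_1T}(S,L[\nu])$ and $S$ simple. Simple $G_1$-modules have no self-extensions \cite[II.12.9]{Jan03}. So each such $S$ satisfies \eqref{eq:kill}, and $\theta_S=0$. By naturality,
\[
\zeta\cup\phi=\phi\circ\Theta'(\zeta\cup\id)=\sum(\Theta x\otimes1)\circ\theta_S\circ\Theta'y=0.
\]
We conclude by Lemma \ref{lem:descent}.
\end{proof}

\section{A pair that is not exceptional in large rank}\label{sec:counter}

In this section $n\geq4$, $\lambda=(p-1)\rho-2\omega_2$, $\sigma=L(\lambda)$ and $\tau=L(\lambda+\alpha_2)=L[\omega_1+\omega_3]$. We show that (L) cannot be dropped from Proposition \ref{prop:koszul}.

We first compute a Jantzen filtration, using deformations as in \cite[\S\S5--6]{AJS94}. Let $R=\FF[[t]]$. For an $M_1T$-module $X$, twist the action of $\operatorname{Lie}M$ on $X\otimes R$ by $t\eps_n$. Induce to $\g$ as in the definition of $Z^\pm(X)$, imposing $e_\alpha^p=0$ for all roots $\alpha$. We get $X(T)$-graded $\g\otimes R$-modules $Z_R^\pm(X)$, free over $R$ and exact in $X$, and a natural map
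\[
\iota:Z^+_R(X)\to Z^-_R(X),\qquad1\otimes x\mapsto\Pi\otimes x.
\]
For $X=L_M(\lambda)$ we omit $X$ from the notation, and we let $Z^k\subseteq Z^+$ be the image of $\iota^{-1}(t^kZ^-_R)$. Then $Z^+/Z^1=\sigma$.

Write $\eps_J=\sum_{i\in J}\eps_i$. Put $S_0=L[p\eps_1+2\eps_{\{2,3\}}]$, and
\[
S_m=L[p\omega_{m-1}+p\omega_{m+1}+2\eps_{\{m,m+2\}}]\qquad(1\leq m\leq n/2).
\]
These modules have restricted highest weights. Over $G_1$, the modules $\sigma,S_0,S_1,\dots$ are pairwise nonisomorphic.

\begin{lemma}\label{lem:jantzen}
We have $Z^2\cong S_0\otimes p\eps_n$. The composition factors of $Z^1/Z^2$ are the modules $S_m\otimes p\eps_J$ with $m\geq1$, $|J|=2m$ and $n\in J$.
\end{lemma}

\begin{proof}
Put $z_i=e^{\eps_i}$ and $x_i=z_i^p$. The letter $I$ denotes a two-element subset of $\{1,\dots,n\}$, and $z_I$, $x_I$ are the products over $I$. Consider the $G_1T$-modules whose composition factors have highest weights linked to $\lambda$. Their Grothendieck group is free of rank $\binom n2$ over $\ZZ[x^{\pm1}]$. Over $\mathbb Q(x)$ it is therefore spanned by the baby Verma modules, whose characters are $\ch\St\cdot z_I^{-2}x^\gamma$. So the character of such a module is uniquely of the form
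\[
\ang h=\ch\St\cdot\sum_I\frac{z_I^{-2}\,h_I}{\prod_{i\in I,\,k\notin I}(1-x_k/x_i)},\qquad h_I\in\mathbb Q(x).
\]
For a $G$-module, $h_I$ is symmetric in the $x_k$ with $k\notin I$. The same discussion applies to $M$.

For $m\geq1$, the highest weight of $S_m$ plus $\rho$ has the entries $0,p,\dots,p(n-3)$ together with $p(n-1-m)-2$ and $p(n-2-m)-2$. Jantzen's criterion \cite[II.8.21]{Jan03} says that a Weyl module is simple if every difference $ap^s+bp^{s+1}$ of two such entries, with $0<a<p$, is subdivided by entries into $b$ steps $p^{s+1}$ and one end step $ap^s$. This holds here. Laplace expansion of Weyl's formula then gives
\begin{equation}\label{eq:Sm}
\ch S_m=-\ang{x_I^{-m}}.
\end{equation}

Suppose that $X$ is a baby Verma module of highest weight congruent to $(p-1)\rho-2\eps_I$ modulo $p$, with $n\notin I$. Then $\iota$ is the composite of the rank one intertwining maps for the roots $\gamma=\eps_i-\eps_n$. By the $\mathfrak{sl}_2$ computation, such a map is an isomorphism if $i\notin I$. If $i\in I$, it is injective, and its cokernel is killed by $t$ and has character
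\[
\ch Z^+(X)\cdot\frac{e^{-(p-2)\gamma}-e^{-p\gamma}}{1-e^{-p\gamma}}.
\]
Here the term $e^{-(p-2)\gamma}$ contributes only to components indexed by sets containing $n$. Every simple $X$ in the linkage class is a quotient of such a baby Verma module. So $t^2$ kills $\coker\iota$ for $X$ simple, the map $\iota$ is always injective, and $\ch\coker\iota$ is additive in $X$. For $X=L_M(\lambda)$ we obtain $Z^3=0$. If $\ch Z^+=\ang h$, we also obtain that for $n\notin I$ the $I$-component of $\ch Z^1+\ch Z^2=\ch\coker\iota$ is
\begin{equation}\label{eq:sum}
-h_I\sum_{i\in I}\frac{x_n/x_i}{1-x_n/x_i}.
\end{equation}
Moreover, $Z^2$ is the image of the map $Z^-\to Z^+$ induced by $t^2\iota^{-1}$. The module $Z^-$ is generated by its lowest weight line, while the line of the same weight in $Z^+$ generates the simple socle. Reading off this weight shows that $Z^2$ is $S_0\otimes p\eps_n$ or $0$.

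Let $\mathrm e_k$ be the elementary symmetric polynomials, and put
\[
A_I=\sum_k\mathrm e_{2k}(x_i:i\notin I)\,x_I^{-k},\qquad B_I=\sum_k\mathrm e_{2k-1}(x_i:i\notin I)\,x_I^{-k}.
\]
We prove $\ch\sigma=\ang A$ by induction on $n$. For $n=3$ this says that $V(\lambda)$ is simple, which follows from Jantzen's criterion. Let $n\geq4$, and let $A'$, $B'$ be the functions for $n-1$. By induction, $h_I=0$ if $n\in I$, and otherwise
\[
h_I=A'_I\prod_{i\in I}(1-x_n/x_i),\qquad A_I=A'_I+x_nB'_I,\qquad B_I=B'_I+x_nx_I^{-1}A'_I.
\]
Write $\ch\sigma=\ang{\tilde A}$ and $\ch Z^2=x_n\ang{\tilde B}$. Subtracting \eqref{eq:sum} from $h_I$ gives, for $n\notin I$,
\[
\tilde A_I-x_n\tilde B_I=A'_I(1-x_n^2/x_I)=A_I-x_nB_I.
\]
Both $\tilde A_I-A_I$ and $\tilde B_I-B_I$ are symmetric in $x_n$ and at least one other variable, so both vanish. By symmetry, $\tilde A=A$ and $\tilde B=B$. In particular $Z^2\neq0$. Finally, treating $n\in I$ and $n\notin I$ separately, one finds
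\[
h_I-A_I-x_nB_I=-\sum_{m\geq1}x_n\,\mathrm e_{2m-1}(x_1,\dots,x_{n-1})\,x_I^{-m}.
\]
By \eqref{eq:Sm}, this is the asserted character of $Z^1/Z^2$.
\end{proof}

From now on assume that $p\nmid n$. Then $\g=\sln\oplus\FF$, and $H^2(G_1,\FF)\cong\sln^{(1)}$ is a simple $G$-module \cite[\S6]{BNP07}.

Let $Q$ be the injective hull of $\sigma$ over $G_1$, which is also its projective cover. It is a summand of $I(2\omega_2)$. By Lemma \ref{lem:bound}, $Q$ is a $G$-module and $G$ acts trivially on $\End_{G_1}(Q)$. Put $\cH=\Hom_{G_1}(\rad Q,Q/\sigma)$. Dimension shifting gives an exact sequence of $G/G_1$-modules
\begin{equation}\label{eq:H}
\End_{G_1}(Q)\to\cH\to\Ext^2_{G_1}(\sigma,\sigma)\to0.
\end{equation}
Let $\cH_1\subseteq\cH$ be the preimage of $H^2(G_1,\FF)\cup\id_\sigma$. Its composition factors are $\sln^{(1)}$ or trivial, so it is semisimple.

We say that an element of $\cH$ \emph{involves} a simple module if that module is a composition factor of its image. If two maps do not involve a given simple module, neither does their sum.

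\begin{lemma}\label{lem:y}
There is a $G$-map $y:\g^{(1)}\to\cH_1$ such that:
\begin{enumerate}
\item $y(E_{ii})$ involves exactly the $S_m\otimes p\eps_J$ with $m\geq1$, $|J|=2m$ and $i\in J$;
\item $y(1)$ involves exactly the $S_m\otimes p\eps_J$ with $|J|=2m$ and $p\nmid m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:jantzen}, $\sigma$ occurs once over $G_1$ in $Z^+$, and hence once in $Z^-$, which has the same character. So the maps $Q\twoheadrightarrow Z^+$ and $Z^-\hookrightarrow Q$ are unique up to scalars, and they commute with $P^+$ and $P^-$ respectively. Consider the $M$-equivariant composite
\[
y_n:\rad Q\twoheadrightarrow Z^1\xrightarrow{\iota/t}Z^-/\sigma\hookrightarrow Q/\sigma.
\]
Its image is isomorphic to $Z^1/Z^2$; write this image as $\cE'/\sigma$ with $\cE'\subseteq Z^-$. Up to sign, the class of $y_n$ in \eqref{eq:H} is the Yoneda product of the extensions $\cE'$ and $Z^+/Z^2$.

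The image $\cE$ of $\iota$ in $Z^-_R/t^2$ is a $\g$-module with a filtration $\sigma\subseteq\cE'\subseteq\cE$ and with $\cE/\sigma=Z^+/Z^2$. So this product vanishes in the ordinary Lie algebra cohomology $H^2(\g,\End\sigma)$. By Hochschild's exact sequence \cite[I.9.19]{Jan03}, the kernel of $H^2(G_1,Y)\to H^2(\g,Y)$ is contained in the image of $H^2(G_1,Y^{G_1})$. Hence $y_n\in\cH_1$. As $y_n$ is fixed by $M$, the structure of $\cH_1$ gives a $G$-map $y$ with $y(E_{nn})=y_n$. Now (i) follows from Lemma \ref{lem:jantzen} by permuting the indices.

For (ii), fix $S=S_m\otimes p\eps_J$ with $m\geq1$ and $|J|=2m$. We claim that $y(E_{ii}-E_{kk})$ does not involve $S$ if $i,k\in J$. Granting this, and using (i) for the indices outside $J$, we see that $y(1)-2m\,y(E_{ii})$ does not involve $S$. This proves (ii).

For $i<n$, the element $E_{ni}$ lies in the span of the $P^-$-conjugates of $E_{nn}$, so $y(E_{ni})$ has image in $Z^-/\sigma$. Likewise $y(E_{in})$ factors through $Z^1$. Now let $i\neq k$, and suppose that the map $y(E_{ki})$, which has weight $p(\eps_k-\eps_i)$, involves $S_m\otimes p\gamma$. After permuting the indices, the two statements and Lemma \ref{lem:jantzen} give $\gamma_k=1$ and $(\gamma-\eps_k+\eps_i)_i=1$. Thus $\gamma_i+\gamma_k=1$.

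For $\eps_J$ with $i,k\in J$ this sum is $2$. So, over $G_1T'$ with $T'=\ker(\eps_i-\eps_k)$, neither $y(E_{ki})$ nor $y(E_{ik})$ involves $S$. Nor does $y(uE_{ki}u^{-1})$ for $u=1+E_{ik}$, since $u$ centralizes $T'$. The claim follows from $uE_{ki}u^{-1}=E_{ki}+E_{ii}-E_{kk}-E_{ik}$.
\end{proof}

\begin{lemma}\label{lem:converse}
A realizable $G$-map $\phi:\sigma\to\tau\otimes\g^*$ is killed by every element of $H^2(G_1,\FF)$.
\end{lemma}

\begin{proof}
We follow the method of \cite{BNP12}. Put $N=\Hom(\sigma,\tau)$, so that $H^*(\Gamma,N)=H^*(G,N\otimes\FF[G/\Gamma])$. The Lang map identifies $\FF[G/\Gamma]$ with $\FF[G]$, and matrix coefficients embed $\sln^*\otimes\sln^{(1)}$ in it. By \cite[II.4.17, II.4.20]{Jan03}, the cokernel is filtered by modules $Y_\nu=H^0(\nu)\otimes V(\nu)^{*(1)}$ with $\nu$ dominant.

Suppose that $H^1(G,N\otimes Y_\nu)\neq0$. By the Hochschild--Serre spectral sequence and \cite[II.2.14]{Jan03}, $H^i(G_1,N\otimes H^0(\nu))$ has a weight $p\gamma$ with $\gamma\geq\nu$, for $i=0$ or $1$. Apply Lemma \ref{lem:bound}. Comparing sums of entries gives $\sum\nu_k=0$, and comparing first entries gives $p\nu_1\leq\nu_1+2$. Hence $\nu=0$. But $H^1(G,N)=0$ by linkage, a contradiction.

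So $H^2(G,N\otimes\sln^*\otimes\sln^{(1)})\to H^2(\Gamma,N)$ is injective. It sends $\phi\cup c$ to the class \eqref{eq:trans}, and thus $\phi\cup c=0$. Finally $c|_{G_1}\neq0$ by \cite[Remark~4.1]{vdK04}, so the entries of $c$ span the simple module $H^2(G_1,\FF)$.
\end{proof}

\begin{proposition}\label{prop:counter}
If $n>2p$ and $p\nmid n$, no nonzero $G$-map $\phi:\sigma\to\tau\otimes\g^*$ is realizable.
\end{proposition}

\begin{proof}
Let $Y$ be the component of $\tau\otimes\g^*$ in the $G_1T$-block of $\sigma$. By Lemma \ref{lem:prim} and linkage, its primitive vectors have weights $\lambda$ or $\lambda+2\alpha_2$, each with multiplicity at most one. A primitive vector of weight $\lambda+2\alpha_2$ is not killed by $e_{-\alpha_2}^3$, by the computation in the proof of Proposition \ref{prop:alg}. Since $\ang{\lambda+2\alpha_2,\alpha_2^\vee}=p+1$, it does not generate a simple $G_1T$-module. So $Y$ has socle $\phi(\sigma)$, and by self-duality it has head $\sigma$. We embed $Y$ in $Q$ so that $\phi$ is the inclusion of the socle.

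The element $y(1)$ is $G$-invariant, so it has class zero in \eqref{eq:H}. It is therefore induced by an endomorphism $C$ of $Q$. By Lemma \ref{lem:y}(ii), the module $CQ$ contains $\sigma$ twice, as its head and its socle, and it has no $G_1$-composition factor $S_p$.

We show that $Y\subseteq CQ$. All weights of $Y+CQ$ are $\leq\lambda+2\alpha_2$: for $Y$ this follows from the list of primitive vectors, and for $CQ$ from the highest weights of the modules $S_m\otimes p\omega_{2m}$. Consider the sum of the weight spaces of $Y+CQ$ with weights in $\lambda+\ZZ\alpha_2$. It is a graded module for the $\mathfrak{sl}_2$ attached to $\alpha_2$, killed by the other positive root vectors. Every nonzero submodule of it generates a $G_1T$-module containing $\sigma$, and so contains $L_{\alpha_2}(\lambda)$. This sum therefore embeds in the injective hull of $L_{\alpha_2}(\lambda)$ over $u(\mathfrak{sl}_2)$, in which the weight $\lambda$ has multiplicity $2$. Hence $\sigma$ does not occur in $(Y+CQ)/CQ$. As $Y$ has head $\sigma$, we get $Y\subseteq CQ$.

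Suppose that $\phi$ is realizable. Let $\cH_0\subseteq\cH$ be the $G$-submodule of maps that do not involve $S_p$ over $G_1$. By Lemma \ref{lem:converse}, each class in $H^2(G_1,\FF)\cup\id_\sigma$ comes from $\Ext^1_{G_1}(\sigma,Y/\sigma)$. It is thus represented by a map $\rad Q\to Y/\sigma$, which lies in $\cH_0$. By \eqref{eq:H}, $G$ acts trivially on $\cH_1/(\cH_1\cap\cH_0)$, so $y(E_{11}-E_{nn})\in\cH_0$. But $n>2p$, so this map involves $S_p\otimes p\omega_{2p}$ by Lemma \ref{lem:y}(i). This is a contradiction.
\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p\geq5$ and $n\geq2$, and let $\sigma=F(\lambda)$ and $\tau$ be Serre weights for $\GL_n(\Fq)$.
\begin{enumerate}
\item Suppose that $f\geq2$. A family $(\phi_j)$ in \eqref{eq:infres} is realizable if and only if $\phi_j$ is scalar whenever $\lambda_{j-1}$ is not Steinberg.
\item Suppose that $f=1$. Then
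\[
d(\sigma,\sigma)=\begin{cases}n-1&\text{if $\sigma$ is a twist of }F[0],\\1+\delta_{p\mid n}&\text{if $\sigma$ is a twist of $F[\omega_a]$ with }1\leq a<n,\\\delta_{p\mid n}&\text{otherwise.}\end{cases}
\]
\item Suppose that $f=1$ and $\tau\not\cong\sigma$. Then $d(\tau,\sigma)=0$ unless $\{\sigma,\tau\}$ is a twist of $\{F[\omega_a+\omega_{b-1}],F[\omega_{a-1}+\omega_b]\}$ with $1\leq a<b\leq n$. In that case $d(\tau,\sigma)=d(\sigma,\tau)$ is a number $d_{a,b}\in\{0,1\}$. It equals $1$ if $a=1$, if $b=n$, or if (L) holds. It equals $0$ if $(a,b)=(2,3)$, $n>2p$ and $p\nmid n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). Necessity is Proposition \ref{prop:nec2}. Sufficiency follows from \eqref{eq:trans}, Proposition \ref{prop:suf2} and the realizability of scalar maps.

(ii). By Proposition \ref{prop:alg}, every $\phi$ is a $G$-map, and $\phi(1)=\ell_\phi(1)\,\id$. We determine the space of the $\ell_\phi$ with $\phi$ realizable, and then apply \eqref{eq:d}.

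The weight $F[0]$ is projective over $\Gamma$, so in the first case every $\phi$ is realizable. The tilting module $\St\otimes\Std$ has $n$ distinct Weyl factors, so its endomorphism algebra has dimension $n$. Thus $\ell_\phi$ is an arbitrary linear form on the diagonal matrices. In the second case the space is $\FF\alpha_a+\FF\tr$, by Proposition \ref{prop:nec1}(ii) and Corollary \ref{cor:suf1}. In the third case it is $\FF\tr$, by Proposition \ref{prop:nec1}(ii).

(iii). Contravariant duality fixes every Serre weight, so $d(\tau,\sigma)=d(\sigma,\tau)$. Suppose that this number is nonzero. By Proposition \ref{prop:alg}, after possibly exchanging $\sigma$ and $\tau$, we have $\tau=F(\lambda+\eps_a-\eps_b)$ with $a<b$. The space of maps $\phi$ is then a line of $G$-maps, all with $\phi(1)=0$. Proposition \ref{prop:nec1}(i) shows that the pair has the stated form.

The case $b=n$ follows from Corollary \ref{cor:suf1}. The automorphism $g\mapsto{}^tg^{-1}$ gives $d_{a,b}=d_{n+1-b,\,n+1-a}$, which settles the case $a=1$. The last two assertions are Propositions \ref{prop:koszul} and \ref{prop:counter}.
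\end{proof}

If $p\nmid n$, then $\g=\sln\oplus\FF$ with $\sln$ self-dual, and a scalar map vanishing at $1$ is zero. Since (L) holds for $n\leq4$ and for large $p$, Theorem \ref{thm:intro} follows.

\end{document}
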